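# Large motion forces an asymmetric 2-colouring: a solution to a problem of Babai

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a graph is the least number of vertices moved by a non-identity automorphism. Babai asked whether there is a function $f$ such that, with finitely many exceptions for each $\Delta$, every connected graph of maximum degree at most $\Delta$ and motion greater than $f(\Delta)$ has a vertex 2-colouring preserved only by the identity. We prove this for finite and infinite graphs, with no exceptions and with $f$ polynomial. The main step is a theorem on permutation groups with bounded orbits.

## 1. Introduction

A colouring of the vertices of a graph $X$, not necessarily proper, is *asymmetric* (or *distinguishing*) if no non-identity automorphism preserves it. The *motion* $m(X)$ is the least number of vertices moved by a non-identity automorphism. We put $m(X)=\infty$ if there is no such automorphism. The following question is recorded in [8].

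**Question (Babai).** Is there a function $f$ such that every connected countable graph with maximum degree at most $\Delta$ and motion greater than $f(\Delta)$ has an asymmetric 2-colouring, with at most finitely many exceptions for each $\Delta$?

### Previous results

The classical Motion Lemma [4, 14] gives an asymmetric 2-colouring of a finite graph when $m(X)>2\log_2|\mathrm{Aut}(X)|$. This does not answer the question, because $|\mathrm{Aut}(X)|$ can be exponential in the number of vertices even when $\Delta=3$.

Babai [1] proved Tucker's Infinite Motion Conjecture: every connected locally finite graph of *infinite* motion has an asymmetric 2-colouring. For finite motion, the following cases were known.

* **Maximum degree 3.** Motion at least 3 suffices, except for the cube and the Petersen graph (Hüning, Imrich, Kloas, Schreiber and Tucker [6]).
* **Maximum degree 4.** For claw-free graphs, motion at least 3 suffices, with three exceptions (Imrich, Kalinowski, Pilśniak and Woźniak [8]). Lehner and Verret [10] settled the finite vertex-transitive case.
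* **Trees.** Motion at least $2\log_2\Delta$ suffices (Imrich, Kalinowski, Lehner, Pilśniak and Stawiski [7]).

To our knowledge, the existence of $f(\Delta)$ was open for every $\Delta\ge4$, even for finite graphs.

### New results

**Theorem 1.** There is an absolute constant $c$ such that every connected graph $X$, finite or infinite, with maximum degree at most $\Delta$ and $m(X)>c\Delta^{18}$ has an asymmetric 2-colouring.

We deduce this from a theorem about permutation groups. The *length* of a finite group $Q$ is the largest $\ell$ for which there is a chain of subgroups $1=Q_0<Q_1<\dots<Q_\ell=Q$. Products of finite groups carry the product topology, in which they are compact.

**Theorem 2.** Let $\Omega$ be a disjoint union of sets $\Omega_i$ ($i\in I$), called *cells*, each of size at most $d<\infty$. Let $G$ be a closed subgroup of $\prod_i\mathrm{Sym}(\Omega_i)$. Suppose that

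* the group induced by $G$ on each cell has length at most $\ell$, and
* every non-identity element of $G$ acts non-trivially on more than $\ell(\ell+1)/2$ cells.

Then some subset of $\Omega$ has trivial setwise stabiliser in $G$.

By (F1) below, it is enough that every non-identity element acts non-trivially on more than $2d^2$ cells. In particular, a finite permutation group with orbits of size at most $d$ and minimal degree greater than $2d^3$ has a regular orbit on the power set.

### Method

We start from the method that Lehner, Pilśniak and Stawiski [9] used for edge colourings of regular graphs. They make a root recognisable as the only vertex with monochromatic surroundings. They then treat the orbits of its stabiliser one at a time, in such a way that each stage can be recovered from the final colouring. The symmetry to be broken at each stage is bounded because every new vertex has a neighbour in the part already treated.

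With two colours, one cannot remove all symmetry from each orbit in turn. We therefore apply this procedure only to a scattered family of orbits, and use it only to make all remaining orbits bounded. Because the family is scattered, the motion on the uncoloured vertices stays large. Theorem 2 then finishes the colouring.

Theorem 2 is proved in $\ell$ rounds. Each round colours a maximal "independent" family of cells. A commutator argument, in the spirit of Bochert's classical work on minimal degree, shows that a round uses up only a bounded amount of motion.

### Notation and quoted results

We identify a 2-colouring with its set $C$ of black points, and write $G_C$ for the setwise stabiliser of $C$. Two colourings are *equivalent* if they lie in the same orbit of the group under consideration. A *section* of a group is a quotient of a subgroup.

Besides elementary group theory, we use three published results.

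* **(F1)** The length of $\mathrm{Sym}(d)$ is at most $3d/2$ (Cameron, Solomon and Turull [5]).
* **(F2)** For primitive groups of degree $n$ not containing $\mathrm{Alt}(n)$, the proportion of subsets with trivial setwise stabiliser tends to 1 as $n\to\infty$ (Cameron [3]; see also [15]).
* **(F3)** A primitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has order less than $50n^{\sqrt n}$ (Maróti [13]).

Theorem 2, as stated, uses none of them.

## 2. Colouring a single cell

The abelian part of the next lemma is the idea Babai [1] uses to reduce derived length. The non-abelian part is a variant of the usual analysis of subdirect products of simple groups.

**Lemma 3.** Let $\Omega$ be finite, and let $A,E\le\mathrm{Sym}(\Omega)$ commute elementwise. Suppose that $A$ is abelian and that $E=T_1\times\dots\times T_n$ ($n\ge0$) is a product of non-abelian simple groups, with projections $p_s:E\to T_s$. Then there is $C\subseteq\Omega$ such that $A_C=1$ and $p_s(E_C)\ne T_s$ for every $s$.

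*Proof.* On each orbit of $AE$, the group $E$ induces the product of those $T_s$ that act non-trivially there. Every $T_s$ acts non-trivially on some orbit. We may therefore treat the orbits separately and take the union of the resulting sets. So assume that $AE$ is transitive.

Fix $x\in\Omega$. The stabiliser $A_x$ is normal in $AE$, so $A_x=1$. Put
$$S=E_x,\qquad P=\{s:p_s(S)=T_s\}.$$
If $P=\emptyset$, take $C=\{x\}$. Assume that $P\neq\emptyset$.

For $s\in P$, the group $S\cap T_s$ is normal in $p_s(S)=T_s$. It is not $T_s$, since a non-trivial normal subgroup of the transitive group $AE$ fixes no point. Hence $S\cap T_s=1$.

Choose $P'\subseteq P$ maximal such that $B=\prod_{s\in P'}T_s$ satisfies $S\cap B=1$. By the previous paragraph, $P'\ne\emptyset$. Choose $e\in B$ with $p_s(e)\ne1$ for all $s\in P'$, and put
$$y=ex,\qquad C=\{x,y\},\qquad R=E_x\cap E_y.$$
We claim that $p_s(R)\neq T_s$ for all $s$. This is clear for $s\notin P$.

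If $g\in R$, then $g$ and $e^{-1}ge$ lie in $S$. Thus $g^{-1}e^{-1}ge\in S\cap B=1$, and $R$ centralises $e$. Since each $T_s$ has trivial centre, the claim follows for $s\in P'$.

Now let $s\in P\setminus P'$, and put $U=S\cap(B\times T_s)$. This is a normal subgroup of $S$, and it is non-trivial by the maximality of $P'$. The map $p_s$ is injective on $U$, and its image is normal in $T_s$. So $p_s:U\to T_s$ is an isomorphism.

Since $U\cap T_s=1$, there is $s'\in P'$ with $p_{s'}(U)\ne1$. This image is normal in $T_{s'}$ and $U$ is simple, so $p_{s'}:U\to T_{s'}$ is also an isomorphism. Take $u\in U$ with $p_{s'}(u)=p_{s'}(e)$. For $g\in R$, the commutator $[g,u]$ lies in $U$ and has trivial $s'$-coordinate, so it is trivial. Thus $p_s(R)$ centralises $p_s(u)\ne1$. This proves the claim.

The index of $R$ in $E_C$ is at most 2, and $T_s$ has no subgroup of index 2. Hence $p_s(E_C)\ne T_s$ for all $s$.

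Finally, suppose that $1\ne a\in A_C$. Then $ax=y$, so $E_y=aE_xa^{-1}=E_x$ and $R=S$. This contradicts the claim, since $P\neq\emptyset$. ∎

## 3. The key proposition

In this section, $Q_i\le\mathrm{Sym}(\Omega_i)$ ($i\in I$) are permutation groups of bounded finite degree. We write $\Pi=\prod_iQ_i$, with projections $\pi_i:\Pi\to Q_i$. For $z\in D\le\Pi$, we write $\langle z^D\rangle$ for the normal closure of $z$ in $D$.

**Proposition 4.** There are subsets $C_i\subseteq\Omega_i$ with the following property. For every $1\ne z\in\Pi$ there is an index $k\in I$ such that, whenever $D\le\Pi$ is a finite subgroup with $z\in D$ and $\pi_k(D)=Q_k$, there is an element $1\ne z'\in\langle z^D\rangle$ satisfying
$$\pi_i(z')=1\quad\text{for every } i \text{ such that } D \text{ stabilises } C_i.$$

### Families of normal subgroups

A *family* is a sequence $\mathbf N=(N_i)_{i\in I}$ with $N_i\trianglelefteq Q_i$. It is *trivial* if every $N_i$ is trivial. Inclusions, intersections, centres and commutators of families are taken coordinatewise.

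For a non-trivial family $\mathbf N$, fix a simple group $T=T(\mathbf N)$ of least order among all simple quotients of all the $N_i$. It may be abelian. Define a family $\mathbf N^*$ by
$$N_i^*=\bigcap\{\ker\varphi:\ \varphi:N_i\to T\text{ a homomorphism}\}.$$
Each $N_i^*$ is characteristic in $N_i$, hence normal in $Q_i$.

Every non-trivial homomorphism $N_i\to T$ is onto, since otherwise its image would have a simple quotient smaller than $T$. Consequently $N_i/N_i^*$ is a direct power of $T$, and it is non-trivial for at least one $i$.

The sequence $\mathbf N,\mathbf N^*,\mathbf N^{**},\dots$ reaches the trivial family after finitely many steps. Indeed, the groups $N_i$ have only finitely many isomorphism types, isomorphic groups are treated identically, and each step shrinks the groups of at least one type.

Say that a finite subgroup $M\le\Pi$ *represents $\mathbf N$ at $k$* if
$$\pi_i(M)\le N_i\ \text{ for all } i,\qquad\text{and}\qquad \pi_k(M)=N_k.$$

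**Lemma 5.** Suppose that $M$ represents a non-trivial family $\mathbf N$ at $k$. Then some subgroup of $M$ represents $\mathbf N^*$ at $k$.

*Proof.* Let $T=T(\mathbf N)$. Choose $M_0\le M$ minimal subject to $\pi_k(M_0)=N_k$, and put $U=M_0\cap\ker\pi_k$.

Every maximal normal subgroup $L$ of $M_0$ contains $U$. Otherwise $UL=M_0$, so $\pi_k(L)=N_k$, contrary to minimality. Thus every epimorphism from $M_0$ onto a simple group factors through $\pi_k$. By the choice of $T$, it follows that every non-trivial homomorphism $M_0\to T$ is onto and factors through $\pi_k$.

Let $M^*$ be the intersection of the kernels of all homomorphisms $M_0\to T$. We have shown that $M^*=M_0\cap\pi_k^{-1}(N_k^*)$, so $\pi_k(M^*)=N_k^*$. For any $i$, a homomorphism $N_i\to T$ composed with $\pi_i$ gives a homomorphism $M_0\to T$. Hence $\pi_i(M^*)\le N_i^*$. ∎

### Proof of Proposition 4

**Choice of the sets.** Put $\mathbf V_0=(Q_i)_i$ and $\mathbf V_{a+1}=\mathbf V_a^*$, ending with the trivial family $\mathbf V_t$. Write $\mathbf V_a=(V_{a,i})_i$, and define
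$$A_i=Z(V_{0,i})\,Z(V_{1,i})\cdots Z(V_{t,i}).$$
The groups $V_{a,i}$ form a chain, so their centres commute with one another. Thus $A_i$ is an abelian normal subgroup of $Q_i$. Put $\mathbf A=(A_i)_i$.

Let $E_i$ be the product of the non-abelian minimal normal subgroups of $Q_i$. It is a direct product of non-abelian simple groups, and $[A_i,E_i]\le A_i\cap E_i=1$. Let $C_i$ be the set that Lemma 3 gives for $A_i$ and $E_i$.

**Available families.** Fix $1\neq z\in\Pi$. Call a family *available* if, for every $k\in I$ and every finite $D\le\Pi$ with $z\in D$ and $\pi_k(D)=Q_k$, some subgroup of $\langle z^D\rangle$ represents it at $k$. We have three rules.

1. The family whose $i$-th term is the normal closure of $\pi_i(z)$ in $Q_i$ is non-trivial and available. It is represented by $\langle z^D\rangle$ itself.
2. If $\mathbf N$ is non-trivial and available, then $\mathbf N^*$ is available, by Lemma 5.
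3. If $\mathbf N$ is available, then so is $[\mathbf N,\mathbf V_a]$ for every $a$.

To see rule 3, note that $D$ represents $\mathbf V_0$ at $k$. By Lemma 5, some $D_a\le D$ represents $\mathbf V_a$ at $k$. If $M\le\langle z^D\rangle$ represents $\mathbf N$ at $k$, then $[M,D_a]\le\langle z^D\rangle$ represents $[\mathbf N,\mathbf V_a]$ at $k$.

Start with the family in rule 1, apply $*$ repeatedly, and let $\mathbf L$ be the last non-trivial term. Then $\mathbf L$ is available, and each $L_i$ is a direct power of the simple group $T=T(\mathbf L)$.

**Case 1: $T$ is non-abelian.** Each $L_i$ is then a product of some of the simple factors of $E_i$. Choose $k$ with $L_k\ne1$. Given $D$ as in the proposition, let $M\le\langle z^D\rangle$ represent $\mathbf L$ at $k$. Put
$$I'=\{i: D\text{ stabilises }C_i\},\qquad M_1=M\cap\bigcap_{i\in I'}\ker\pi_i.$$

For $i\in I'$, the group $\pi_i(M)$ lies in $L_i$ and stabilises $C_i$. By Lemma 3, it projects onto no simple factor of $L_i$. Hence the finite group $M/M_1$ embeds in a finite direct product of proper subgroups of $T$. All its composition factors therefore have order less than $|T|$.

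On the other hand, $T$ is a quotient of $M$, because $\pi_k(M)=L_k$. Therefore $M_1\ne1$, and any non-identity $z'\in M_1$ is as required.

**Case 2: $T$ is abelian.** We first find a non-trivial available family $\mathbf W\le\mathbf A$.

If $[\mathbf L,\mathbf V_0]$ is trivial, take $\mathbf W=\mathbf L\le Z(\mathbf V_0)$. Otherwise let $a<t$ be the largest index for which $\mathbf L'=[\mathbf L,\mathbf V_a]$ is non-trivial. Then $\mathbf L'$ is available and $\mathbf L'\le\mathbf L\cap\mathbf V_a$. By the maximality of $a$,
$$\mathbf L\cap\mathbf V_{a+1}\le Z(\mathbf V_{a+1})\le\mathbf A.$$
There are three possibilities.

* If $T(\mathbf V_a)$ is non-abelian, then $V_{a,i}/V_{a+1,i}$ has no non-trivial abelian normal subgroup. So $\mathbf L'\le\mathbf L\cap\mathbf V_{a+1}$. Take $\mathbf W=\mathbf L'$.
* If $T(\mathbf V_a)$ is abelian and $[\mathbf L',\mathbf V_a]$ is non-trivial, take $\mathbf W=[\mathbf L',\mathbf V_a]$. It lies in $\mathbf L\cap[\mathbf V_a,\mathbf V_a]\le\mathbf L\cap\mathbf V_{a+1}$.
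* If $T(\mathbf V_a)$ is abelian and $[\mathbf L',\mathbf V_a]$ is trivial, take $\mathbf W=\mathbf L'\le Z(\mathbf V_a)$.

Now choose $k$ with $W_k\ne1$. Given $D$, let $M\le\langle z^D\rangle$ represent $\mathbf W$ at $k$. Then $M\ne1$. Whenever $D$ stabilises $C_i$, we have $\pi_i(M)\le(A_i)_{C_i}=1$. So any non-identity $z'\in M$ is as required. ∎

## 4. Proof of Theorem 2

We use induction on $\ell$. If $\ell=0$, then $G=1$. Let $\ell\ge1$.

Let $Q_i$ be the group induced by $G$ on $\Omega_i$, so that $G\le\Pi=\prod_i Q_i$. Take the sets $C_i$ from Proposition 4. Let $\mathcal Y_i=\{gC_i:g\in G\}$ be the orbit of the set $C_i$.

Call $J\subseteq I$ *independent* if $G$ is transitive on $\prod_{j\in F}\mathcal Y_j$ for every finite $F\subseteq J$. By Zorn's lemma there is a maximal independent set $J$. For $F\subseteq J$, put
$$G[F]=\{g\in G: gC_j=C_j\text{ for all }j\in F\}.$$
These subgroups are closed. Put $H=G[J]$.

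**Claim A.** If $i\notin J$, then $\pi_i(H)\ne Q_i$.

By the maximality of $J$, there is a finite $F\subseteq J$ such that $G$ is intransitive on $\mathcal Y_i\times\prod_{j\in F}\mathcal Y_j$. Since $G$ is transitive on $\prod_{j\in F}\mathcal Y_j$, the stabiliser $G[F]$ is intransitive on $\mathcal Y_i$. So is its subgroup $H$, whereas $Q_i$ is transitive on $\mathcal Y_i$. This proves Claim A.

**Claim B.** For every $k\in I$ there is $F\subseteq J$ with $|F|\le\ell$ and $\pi_k(G[J\setminus F])=Q_k$.

For $j\in J$, put $K_j=G[J\setminus\{j\}]$. We use the compactness of $G$ twice.

First, $K_j$ is transitive on $\mathcal Y_j$. Indeed, let $Y\in\mathcal Y_j$. By independence, any finitely many of the closed conditions $gC_j=Y$ and $gC_i=C_i$ ($i\in J\setminus\{j\}$) can be met. Hence all of them can be met at once.

Second, there is a finite $F_0\subseteq J$ with $\pi_k(G[F_0])=\pi_k(H)$. Indeed, let $\sigma\in Q_k\setminus\pi_k(H)$. The closed sets $G[F]\cap\pi_k^{-1}(\sigma)$, for finite $F\subseteq J$, form a downward directed system with empty intersection. So one of them is empty. Take $F_0$ to be the union of one such $F$ for each of the finitely many $\sigma$.

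Write $F_0=\{j_1,\dots,j_n\}$, and let $g\in G$. Successively choose $g_s\in K_{j_s}$ so that $g_s\cdots g_1g$ stabilises $C_{j_s}$. Each $g_s$ stabilises the earlier sets $C_{j_1},\dots,C_{j_{s-1}}$, so $g_n\cdots g_1g\in G[F_0]$. It follows that $Q_k$ is generated by $\pi_k(H)$ and the groups $\pi_k(K_j)$.

Start from $\pi_k(H)$ and adjoin groups $\pi_k(K_j)$ one at a time, each time strictly enlarging the generated subgroup. We reach $Q_k$ after at most $\ell$ steps. Let $F$ be the set of indices used. The group $G[J\setminus F]$ contains $H$ and every $K_j$ with $j\in F$. This proves Claim B.

**Claim C.** Every $1\ne z\in H$ acts non-trivially on more than $\ell(\ell-1)/2$ cells $\Omega_i$ with $i\notin J$.

Take $k$ for $z$ from Proposition 4, and take $F$ for $k$ from Claim B. Choose a finitely generated subgroup $D\le G[J\setminus F]$ with $z\in D$ and $\pi_k(D)=Q_k$. The group $D$ is finite: it has only finitely many homomorphisms to $\mathrm{Sym}(d)$, and their kernels intersect trivially.

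Proposition 4 gives $1\ne z'\in\langle z^D\rangle\le G$ acting trivially on every $\Omega_j$ with $j\in J\setminus F$. Since $z'$ lies in the normal closure of $z$, it also acts trivially on every cell on which $z$ does.

By hypothesis, $z'$ acts non-trivially on more than $\ell(\ell+1)/2$ cells. At most $|F|\le\ell$ of these are indexed by $J$, and $z$ acts non-trivially on all the others. This proves Claim C.

By Claim C, $H$ acts faithfully on $\Omega'=\bigcup_{i\notin J}\Omega_i$. Its image there is closed, because $H$ is compact. By Claims A and C, this image satisfies the hypotheses of the theorem with $\ell-1$ in place of $\ell$. By induction there is $C'\subseteq\Omega'$ with $H_{C'}=1$.

Put $C=C'\cup\bigcup_{j\in J}C_j$. Since $G$ preserves every cell, $G_C=H_{C'}=1$. ∎

## 5. Making orbits small

By (F2) and (F3), a primitive group of sufficiently large degree $n$ that does not contain $\mathrm{Alt}(n)$ has at least $2^{n-1}/(50n^{\sqrt n})$ inequivalent asymmetric 2-colourings. So we can fix an absolute constant $n_0\ge5$ with the following property.

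> **(P)** Every primitive group of degree $n\ge n_0$ not containing $\mathrm{Alt}(n)$ has at least $n$ inequivalent asymmetric 2-colourings.

For solvable groups, bounds like the next one are due to Babai [1] and, in sharp form, Sabatini [15]. We use the same induction on blocks, which goes back to Gluck [2].

**Lemma 6.** Let $q\ge n_0$, and let $L$ be a transitive permutation group on a finite set $Y$ with no section isomorphic to $\mathrm{Alt}(q)$. Then there is $C\subseteq Y$ such that all orbits of $L_C$ have size at most $q^2$.

*Proof.* Call such a set *good*. If $|Y|\le q^2$, every subset is good. We prove by induction on $|Y|$ that, if $|Y|\ge q$, there are at least $q$ inequivalent good sets. For $q\le|Y|\le q^2$, take sets of different sizes.

Let $|Y|>q^2$. Choose a system of maximal proper blocks $B_1,\dots,B_n$, possibly singletons. The group $P$ induced on the set of blocks is primitive, and it has no section $\mathrm{Alt}(q)$. Let $L_1$ be the transitive group induced on $B_1$ by its stabiliser. It also has no such section.

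We claim that for some $h$ there are $h$ inequivalent good sets $S_1,\dots,S_h$ for $L_1$, and $q$ inequivalent asymmetric $h$-colourings for $P$.

* If $n\ge q$, take $h=2$. The colourings exist by (P). The two good sets exist by induction if $|B_1|\ge q$. Otherwise take $\emptyset$ and $B_1$.
* If $n<q$, take $h=q$. Here $|B_1|>q$, so the good sets exist by induction. Injective colourings of the blocks with different images give $\binom qn\ge q$ inequivalent asymmetric colourings.

Fix $t_j\in L$ with $t_jB_1=B_j$. For a colouring $\lambda:\{1,\dots,n\}\to\{1,\dots,h\}$ of the blocks, put
$$C^\lambda=\bigcup_j t_jS_{\lambda(j)}.$$
Suppose that $g\in L$ satisfies $gC^\lambda=C^\mu$ and $gB_j=B_{j'}$. Then $t_{j'}^{-1}gt_j$ stabilises $B_1$ and maps $S_{\lambda(j)}$ to $S_{\mu(j')}$. So $\lambda(j)=\mu(j')$. In other words, $g$ maps $\lambda$ to $\mu$.

Hence inequivalent colourings $\lambda$ give inequivalent sets $C^\lambda$. If $\lambda$ is asymmetric, then the stabiliser of $C^\lambda$ fixes every block $B_j$ and every set $t_jS_{\lambda(j)}$. So $C^\lambda$ is good. ∎

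## 6. Proof of Theorem 1

We may assume that $\Delta\ge2$. Put
$$q=\max\{\Delta+1,n_0\},\qquad b=q^2,\qquad d=b\Delta^3.$$
We show that $X$ has an asymmetric 2-colouring whenever
$$m(X)>6q^6\Delta^{12}=2d^2\cdot3b\Delta^6. \tag{1}$$
This implies the theorem.

The vertex set $V$ is countable. Enumerate it as a finite or infinite sequence, and fix a root $r$. For $S\subseteq V$, let $N[S]$ consist of $S$ and all neighbours of vertices of $S$. Let $G_0$ be the stabiliser of $r$ in $\mathrm{Aut}(X)$. It is a closed subgroup of the product of the symmetric groups on the finite spheres around $r$, so it is compact.

We repeatedly use the following observation. If $L\le\mathrm{Aut}(X)$ and $u,v$ are adjacent, then every vertex of the orbit $Lv$ has a neighbour in $Lu$. In particular,
$$|Lv|\le\Delta\,|Lu|. \tag{2}$$

### Step 0. There are no large alternating sections

Let $\Gamma_n$ be the group induced by $G_0$ on the ball of radius $n$ around $r$. Every vertex at distance $n+1$ from $r$ has a neighbour in that ball. So the kernel of the restriction map $\Gamma_{n+1}\to\Gamma_n$ has orbits of size at most $\Delta$, and it embeds in a direct power of $\mathrm{Sym}(\Delta)$.

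A simple section of a group extension is a section of the kernel or of the quotient. By induction, every simple section of $\Gamma_n$ is a section of $\mathrm{Sym}(\Delta)$. Since $q!/2>\Delta!$, the simple group $\mathrm{Alt}(q)$ is not a section of any $\Gamma_n$. Hence Lemma 6 applies to the group that any subgroup of $G_0$ induces on any of its orbits.

### Step 1. A scattered family of orbits

We construct finite sets $C_n\subseteq O_n\subseteq V$ and closed subgroups $G_0\ge G_1\ge\cdots$. Writing $U_n=O_0\cup\dots\cup O_n$, we maintain two properties:

* each of $O_0,\dots,O_n$ is $G_n$-invariant;
* every $G_n$-orbit in $U_n$ has size at most $b$.

Start with $O_0=C_0=N[r]$.

Suppose that stage $n$ is complete. If no vertex has distance exactly 4 from $U_n$, stop. Otherwise let $v$ be the first such vertex in the enumeration, and put $O_{n+1}=G_nv$. Every vertex of $O_{n+1}$ has distance 4 from $U_n$, and $|O_{n+1}|\le b\Delta^4$ by (2). By Lemma 6, choose $C_{n+1}\subseteq O_{n+1}$ so that
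$$G_{n+1}=(G_n)_{C_{n+1}}$$
has orbits of size at most $b$ on $O_{n+1}$. Both properties persist.

Put $U=\bigcup_nO_n$ and $G=\bigcap_nG_n$. The group $G$ is compact.

Every vertex is within distance 3 of $U$. Otherwise, by connectedness, some vertex $v$ has distance exactly 4 from $U$. The process then never stops, and $v$ has distance exactly 4 from $U_n$ for all large $n$. So every sufficiently late stage selects a new vertex preceding $v$ in the enumeration, which is impossible.

By (2), all orbits of $G$ therefore have size at most $d=b\Delta^3$.

### Step 2. A partial colouring

Among the $G$-orbits consisting of vertices at distance exactly 3 from $U$, choose a maximal family $\mathcal W$ with no edges between distinct members.

Call the sets $N[O_n]$ and the members of $\mathcal W$ *clusters*, and let $R$ be their union. Distinct sets $O_n$ are at distance at least 4 from each other. Hence:

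* the clusters are pairwise disjoint, and no edge joins two distinct clusters;
* each cluster is $G$-invariant;
* each cluster has at most $(\Delta+1)b\Delta^4\le2b\Delta^5$ vertices.

Colour $\bigcup_n C_n$ black, and colour the rest of $R$ white.

**Claim D.** However this colouring is extended to $V$, every colour-preserving automorphism lies in $G$.

We first show that $N[u]$ contains a white vertex whenever $u\notin N[r]$. We distinguish cases by the distance from $u$ to $U$.

* **Distance 0.** Here $u\in O_n$ for some $n\ge1$. So $u$ has a neighbour at distance 3 from $U_{n-1}$. This neighbour lies in $N[O_n]\setminus O_n$ and is white.
* **Distance 1.** The vertex $u$ is itself white.
* **Distance 2.** The vertex $u$ has a neighbour at distance 1 from $U$, which is white.
* **Distance 3.** By maximality, the orbit $Gu$ belongs to $\mathcal W$ or is joined by an edge to a member of $\mathcal W$. So $u$ lies in a member of $\mathcal W$ or has a neighbour in one.

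Now let $g$ preserve an extension of the colouring, and put $u=gr$. Since $N[r]$ is entirely black, so is $N[u]$. Therefore $u\in N[r]$.

All vertices at distance 2 from $r$ are white, so $N[u]\subseteq N[r]$. The two sets have the same size, so they are equal. If $u\ne r$, then the transposition of $u$ and $r$ is an automorphism, contrary to (1). (A similar use of twin vertices appears in [1].) Thus $g\in G_0$.

Finally, if $g\in G_n$, then $g$ preserves the $G_n$-orbit $O_{n+1}$, and hence also its black part $C_{n+1}$. So $g\in G_{n+1}$. By induction $g\in G$, which proves Claim D.

### Step 3. The motion outside $R$ is still large

Call the $G$-orbits in $V\setminus R$ *cells*. They have size at most $d$.

**Claim E.** Every $1\ne z\in G$ acts non-trivially on more than $2d^2$ cells.

Suppose that $z$ acts non-trivially on exactly $t\le2d^2$ cells. If $t\ge1$, let $Z$ be the union of these cells and of all clusters joined to one of them by an edge. If $t=0$, let $Z$ be a cluster on which $z$ acts non-trivially. In both cases $Z$ is $z$-invariant, and $z$ acts non-trivially on it.

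Let $y\notin Z$ have a neighbour in $Z$. Since no edge joins distinct clusters, the definition of $Z$ shows that $y$ is not in a cluster. So $y$ lies in a cell outside $Z$, and $z$ fixes $y$. Consequently, the map that agrees with $z$ on $Z$ and fixes all other vertices is a non-identity automorphism. Hence $m(X)\le|Z|$.

A cell is a $G$-orbit, and clusters are $G$-invariant. So a cluster joined to a cell contains a neighbour of *every* vertex of that cell. It follows that each cell is joined to at most $\Delta$ clusters. Therefore
$$m(X)\le|Z|\le\max\{1,t\}\,(d+\Delta\cdot2b\Delta^5)\le2d^2\cdot3b\Delta^6.$$
This contradicts (1) and proves Claim E.

### Step 4. Completing the colouring

By Claim E, $G$ acts faithfully on $V\setminus R$. Its image is closed, because $G$ is compact. By (F1), the group induced on each cell has length at most $\ell=\lfloor3d/2\rfloor$, and $\ell(\ell+1)/2\le2d^2$.

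By Claim E and Theorem 2, there is $C\subseteq V\setminus R$ with $G_C=1$. Colour $C$ black and the rest of $V\setminus R$ white. By Claim D, an automorphism preserving the resulting colouring lies in $G$. It stabilises $C$, so it is the identity. ∎

## 7. Remarks

**Lists.** Lei, Wang and Zhao [11] proved that the list distinguishing number of a finite graph equals its distinguishing number. So for finite graphs, Theorem 1 also gives an asymmetric colouring from any assignment of lists of size two.

**Infinite motion.** The proof does not use Babai's theorem on infinite motion. It therefore gives a new proof of Tucker's conjecture for graphs of bounded degree. Before [1], this was known for $\Delta\le5$ [12].

**The growth of $f$.** We have not optimised the exponent 18, and we do not determine the least admissible $f$. For the standard lower bound, let $\Delta\ge3$ and $k=\lceil\log_2\Delta\rceil-1$. Join a new vertex to one end of each of $\Delta$ disjoint paths on $k$ vertices. The resulting tree has motion $2k$. Since $2^k<\Delta$, every 2-colouring gives two of the paths the same pattern. Thus the least $f$ that works without exceptions satisfies
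$$2\lceil\log_2\Delta\rceil-2\le f(\Delta)\le c\Delta^{18}.$$
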